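\documentclass[preprint,aps,pre]{revtex4}
\usepackage{amsmath,amsthm,amssymb,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{Nested spirals of arbitrary depth in games of competition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations of a nine-species predator-prey game have revealed spirals whose arms are filled with smaller spirals, and snapshots of a 27-species game suggest a third level. Can a disordered population generate any number of levels? We prove that it can. For every $k$ we construct a predation matrix such that the stochastic game on the square lattice, started with independently occupied sites and run at high mobility, develops $k$ levels of nested spirals with probability close to one. The number of spirals in each arm, the number of turns of each spiral, and the ratios of lengths and of frequencies between successive levels can all be made as large as desired. The pattern is controlled during a finite time window that contains any prescribed number of rotations, and it is approximated by an explicit function of three Gaussian fields. The proof combines a limit theorem for the escape of a lattice game from its mixed state with an interference effect that converts a hierarchy of frequencies into a hierarchy of lengths.
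\end{abstract}

\maketitle

\section{Introduction}

Rotating spirals are among the most familiar structures that driven systems build out of disorder \cite{Cross93}. In population dynamics they appear as soon as three mobile species dominate each other cyclically \cite{May75,Reichenbach07}. With more species one pattern can form inside another, as in a six-species game where spirals develop within coarsening domains \cite{Labavic16,Brown17}.

Brown, Meyer-Ortmanns, and Pleimling \cite{Brown19} found that the outer pattern can itself be a spiral. In their simulations nine species split into three teams, the teams form the arms of large spirals, and the members of each team form small spirals. They also proposed matrices $K_{S_k}$ for $3^k$ species that should produce $k$ levels. Their evidence is quantitative for $k=2$ and consists of snapshots for $k=3$. Voit and Meyer-Ortmanns \cite{Voit18,Voit19} obtained nested dynamics from hierarchical heteroclinic networks, with the spatial patterns again studied numerically.

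Mathematical results concern a single level. They include the bifurcation of spiral waves in reaction-diffusion equations \cite{Scheel98}, rotating solutions of segregated competition systems \cite{Salort22}, and the self-organization of cyclic cellular automata \cite{Fisch91}. We know of no proof that nested spirals emerge from a random initial state, even for two levels.

In this paper we give such a proof for any number of levels. We keep the lattice, the exclusion rule, and the three reactions of \cite{Brown19}, and we choose a new predation matrix. No mean-field closure is assumed and no simulations are used. The result holds for large mobility and for a finite time window, and it makes no claim about the late-time state.

Section II defines the games and states the main result, which is proved in Section III. Section IV removes intraspecific predation from the construction and derives a condition on the rates of $K_{S_k}$. Section V contains our conclusions.

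\section{Games with hierarchies of arbitrary depth}

Each site of an $L\times L$ periodic lattice is empty or holds one individual of one of $N$ species. We use the reactions of \cite{Brown19} in continuous time:
\begin{equation}
j+i\xrightarrow{K_{i,j}/4}j+\emptyset,\qquad
i+\emptyset\xrightarrow{\kappa/4}i+i,\qquad
a+b\xrightarrow{\sigma}b+a .
\label{model}
\end{equation}
All rates refer to one pair of neighboring sites, and $a,b$ are individuals or vacancies. Let $\eta_{i,t}(x)$ be the occupation number of species $i$. The associated rate equations are $\dot\rho=f(\rho,\rho)$, with
\begin{equation}
f_i(\rho,\rho')=\kappa\Big(1-\sum_j\rho_j\Big)\rho'_i-\rho_i\sum_jK_{i,j}\rho'_j .
\label{rate}
\end{equation}
All rows of $K$ will have the same mean $c$. The mixed state $\rho_i^*=\varrho/N$, with $\varrho=\kappa/(\kappa+c)$, is then a fixed point, and its Jacobian is
\begin{equation}
J=-\frac{\varrho}{N}\,(\kappa\bm 1\bm 1^{\mathsf T}+K).
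\label{jac}
\end{equation}
Initially the sites are filled independently, each species having probability $\varrho/N$. The initial state therefore contains no length other than the lattice constant.

\subsection{Three species and a single spiral}

Our building block is the replicator equation $\dot p_j=p_j(u_j-p\cdot u)$ for three frequencies $p_0,p_1,p_2$. Put $\zeta=e^{2\pi\ii/3}$ and $\psi=\sum_j\zeta^jp_j$, so that $p_j=[1+2\re(\psi\zeta^{-j})]/3$. For payoffs $u_j=2\re(F\zeta^{-j})$ the equation becomes
\begin{equation}
\dot\psi=F+\bar F\bar\psi-2\psi\re(F\bar\psi).
\label{psi}
\end{equation}
The choice $F=\nu\psi$ with $\nu=\beta+\ii\omega$ is a rock-paper-scissors game whose center is an unstable focus. We always take $0<\beta<1$ and $\omega\ge4$. Let $\phi_t$ be the flow of this game. The eigenvalues $\nu,\bar\nu$ are nonresonant, so by Poincar\'e's linearization theorem the limit
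\begin{equation}
\Phi_\nu(z)=\lim_{S\to\infty}\phi_S(e^{-\nu S}z)=z+O(|z|^2)
\label{Phi}
\end{equation}
exists locally uniformly on $\mathbb C$. It vanishes only at $z=0$, and $t\mapsto\Phi_\nu(e^{\nu t}z)$ is a trajectory.

To the state $\psi=\Phi_\nu(z)$ we attach the phase $\varphi=\arg\psi$, the degree of segregation $H=-\log(27p_0p_1p_2)$, and the lag $\chi=\arg(\psi/z)$, taken continuous with $\chi(0)=0$. The lag grows with $|z|$, and this is what bends the arms of a spiral.

\begin{lemma}
With constants $C,C_0$ independent of $\beta$ and $\omega$:

(a) $\log|z|-C\le H\le C+6\max(0,\log|z|)$.

(b) $\frac14\omega e^{-H/2}\le\dot\varphi\le3\omega$.

(c) $|\chi|\le C_0\,\omega/\beta$ for $|z|\le1$, and $\chi\le(C_0-\frac12\log|z|)\,\omega/\beta$ for $|z|\ge1$.

(d) If $\varphi=2\pi j/3$, then $p_j\ge1-e^{-H/2}$. During one unit of time, the trajectory starting at $\Phi_\nu(z)$ spends at most a time $C(\omega^{-1}+H^{-1})/\epsilon$ in the set $\max_jp_j\le1-\epsilon$.
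\end{lemma}

\begin{proof}
With $r=|\psi|$, direct calculation gives
\begin{equation}
e^{-H}=1-3r^2+2r^3\cos3\varphi,\quad \dot H=6\beta r^2,\quad
\dot\varphi=\omega(1-r\cos3\varphi)-\beta r\sin3\varphi .
\end{equation}
Along a trajectory we thus have $dH/d\log|z|=6r^2$. For small $H$ this equals $2H[1+O(\sqrt H)]$, whence $H=3|z|^2[1+O(\sqrt H)]$ with absolute constants. In particular $r\le C|z|$ for all $z$. For every $H$ we have $\frac65(1-e^{-H})\le6r^2\le6$, and integration gives (a).

For $0\le\varphi\le\pi/3$, positivity of $p_2$ means $r(\cos\varphi+\sqrt3\sin\varphi)\le1$. Since $\cos3\varphi\le\cos\varphi$ and $\sin3\varphi\le3\sin\varphi$, this yields $r|\sin3\varphi|\le\sqrt3(1-r\cos3\varphi)$, which extends to all $\varphi$ by symmetry. Hence
\begin{equation}
\tfrac12\omega(1-r)\le\dot\varphi\le3\omega .
\label{speed}
\end{equation}
Together with $e^{-H}\le3(1-r)^2$ this proves (b).

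At the start of a revolution some $p_j$ is at most $e^{-H/3}/3$, and during the revolution it reaches $1/3$. Since $|\dot p_j/p_j|\le4|\nu|\le5\omega$, the revolution lasts at least $H/(15\omega)$. Once $H\ge60\pi$, the phase therefore advances by at most $2\pi+\omega t/2$ in a time $t$. In addition, $|\dot\chi|=|\dot\varphi-\omega|\le|\nu|r$ gives $|\chi|\le C|z|\omega/\beta$. These two bounds and (a) imply (c).

At $\varphi=2\pi j/3$ we have $1-p_j=\frac23(1-r)$ and $e^{-H}\ge(1-r)^2$. If $\max_jp_j\le1-\epsilon$, then $r^2=(3\sum_jp_j^2-1)/2\le1-3\epsilon/2$, so $\dot\varphi\ge3\omega\epsilon/8$ by (\ref{speed}). The total advance in one unit of time is at most $2\pi(1+15\omega/H)$, and (d) follows.
\end{proof}

\subsection{Many species and $k$ levels of spirals}

We label a species $i$ by $k$ digits $i_1,\dots,i_k\in\{0,1,2\}$ and three tags $s_1(i),s_2(i),s_3(i)\in\{\pm1\}$, so that $N=8\cdot3^k$. A team of level $m$ consists of all species with given first $m$ digits. The predation matrix is
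\begin{equation}
K_{i,j}=c-\sum_{n=1}^3s_n(i)s_n(j)
-2\re\sum_{m=1}^k\zeta^{-i_m}\Big[\nu_m\zeta^{j_m}+\gamma_m\sum_{n=1}^3s_n(j)\Big].
\label{K}
\end{equation}
Here $\nu_m=\beta_m+\ii\omega_m$, the complex couplings satisfy $|\gamma_m|\le1$, and $c=3+2\sum_m(|\nu_m|+3)$ makes all rates nonnegative.

The term with $\nu_m$ lets the three teams of level $m$ within a team of level $m-1$ play the cyclic game of Section II A. The tags act as timers. Each of them orders at a time that varies randomly in space, and in doing so gives every level a small kick. At level $m$ the three kicks produce three waves with wave numbers proportional to $\omega_m$, and spiral cores appear where these waves cancel. The conversion of a timing gradient into a wavelength is known from phase waves and from the clock and wavefront model \cite{Kopell73,Cooke76}. Vortex lattices made by three waves are known in optics \cite{Masajada01}.

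In the basis of characters of $\{\pm1\}^3\times\mathbb Z_3^k$, the Jacobian is triangular. Its eigenvalues are $\varrho$ (three times), $\varrho\nu_m$, $\varrho\bar\nu_m$, $-\kappa$, and $0$. The leading eigenvalue $\lambda=\varrho$ is semisimple, with left eigenvectors $s_1,s_2,s_3$.

Given the leading eigenvalue $\lambda$ and any $R>0$, we define a time $T\simeq\log\sigma/(2\lambda)$ and the lattice size by
\begin{equation}
e^{2\lambda T}=\sigma T,\qquad L=\big\lceil R\sqrt{\sigma T}\,\big\rceil .
\label{scales}
\end{equation}
Positions are measured by $X=Rx/L$, on a torus of side $R$. Let $P_t=e^{t\sigma\Delta}$, where $\Delta$ is the lattice Laplacian, and put $h=\sigma^{-1/3}$. The local densities are $\bar\eta_t=P_h\eta_t$, interpolated linearly between sites. They are averages over a distance of order $\sigma^{1/3}\ll L$. The order parameter of level $m$ is $\psi_m=\sum_i\zeta^{i_m}\bar\eta_i$. Its jumps in time are $O(\sigma^{-2/3})$, and its phase is continued across them along the nearest branch.

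Fix an integer $M\ge1$, a tolerance $\epsilon$, lengths $\ell_m$, and a time window, and set $\omega_0=1$. A \emph{spiral of level $m$} is a disc such that, on an annulus between its boundary and a concentric inner circle, the following hold throughout the window.
\begin{enumerate}
\item[(S1)] $\psi_m\ne0$ and $\arg\psi_m=\pm\theta+\Theta$, where $\theta$ is the polar angle and $\Theta$ is single valued.
\item[(S2)] At each time, the minimum of $\Theta$ on the inner circle exceeds its maximum on the outer circle by more than $2\pi M$. Every line of constant phase that crosses the annulus thus makes more than $M$ turns.
\item[(S3)] At every point the phase advances during the window by more than $M\omega_{m-1}$ and fewer than $\omega_m$ full cycles.
\item[(S4)] At each time and for each $j=0,1,2$, the annulus contains a disc of radius $\ell_m$ on which the species with $i_m=j$ have total density above $1-\epsilon$.
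\end{enumerate}

\begin{theorem}
Let $k,M\ge1$, $0<\epsilon<1/2$, and $0<\ell_0<R/2$. There exist a matrix (\ref{K}), a rate $\kappa$, a time $t_0$, and lengths $\ell_0>\ell_1>\dots>\ell_k>0$, all independent of $\sigma$, with the following property. For all sufficiently large $\sigma$, with probability above $1-\epsilon$, in the window $T+t_0\le t\le T+t_0+1$ and for all $m=1,\dots,k$:

(i) every disc of radius $\ell_{m-1}$ contains $M$ disjoint spirals of level $m$;

(ii) on a fraction above $1-\epsilon$ of the space-time window, the species sharing one value of the digit $i_m$ have total density above $1-\epsilon$.
\end{theorem}

Alternating (i) and (S4) gives the hierarchy. At every time in the window, each arm of a spiral of level $1$ contains $M$ complete spirals of level $2$, each arm of these contains $M$ spirals of level $3$, and so on down to level $k$. On the disc reached after $m$ steps, a single team of level $m$ has density above $1-m\epsilon$. Comparing areas gives $\ell_m\le\ell_{m-1}/\sqrt{3M}$. By (S3), each level rotates more than $M$ times faster than the one that contains it.

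\section{Derivation of the space-time patterns}

We first consider a general $K\ge0$ with equal row means. Assume that $J$ has a real semisimple eigenvalue $\lambda>0$, with spectral projection $\Pi$, and that all other eigenvalues have real part below some $\lambda'\in(0,\lambda)$. Write
\begin{equation}
f(\rho^*+w,\rho^*+w')=J_1w+J_2w'+B(w,w'),\qquad J=J_1+J_2,\qquad Q(w)=B(w,w),
\end{equation}
with $B$ bilinear. For small $y$ in the range of $\Pi$, the contraction principle gives a unique solution $W(y)=y+O(|y|^2)$ of
\begin{equation}
W(y)=y+\int_0^\infty e^{Jr}Q\big(W(e^{-\lambda r}y)\big)\,dr .
\label{W}
\end{equation}
The flow extends $W$ to a locally Lipschitz function on the whole range of $\Pi$. The curves $\rho^*+W(e^{\lambda t}y)$ are exactly the solutions of the rate equations that are within $O(e^{\lambda t})$ of $\rho^*$ as $t\to-\infty$.

\begin{theorem}
As $\sigma\to\infty$ with the scales (\ref{scales}), the field $\bar\eta_{T+t}$ converges in law to $\rho^*+W(e^{\lambda t}\Psi(X))$, uniformly in $X$ and in bounded $t$. Here $\Psi$ is the smooth centered Gaussian field with covariance $\Sigma\,\mathcal C(X-X')$, where
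\begin{equation}
\Sigma=\frac\varrho N\Big(1+\frac{c\varrho}\lambda\Big)\Pi\Pi^{\mathsf T},\qquad
\mathcal C(X)=\frac1{R^2}\sum_{q\in\mathbb Z^2}e^{-8\pi^2|q|^2/R^2}e^{2\pi\ii q\cdot X/R}.
\label{cov}
\end{equation}
\end{theorem}

The usual fast-stirring limit \cite{DeMasi86,Durrett94} covers bounded times, during which the system stays mixed. Escape on the logarithmic time scale, with a pattern set by a Gaussian field, was established for two-state spin systems in \cite{DeMasi94,Giacomin94} and for the Allen-Cahn equation in \cite{Hairer23}. Theorem 2 is a many-species counterpart of those results. We prove it in the next two subsections and then apply it to (\ref{K}).

\subsection{Correlations between neighbors}

Put $w=\eta-\rho^*$ and $v=P_hw$, and let $\|\cdot\|$ be the maximum norm. Constants may depend on $K$, $\kappa$, and $R$, but not on $\sigma$. We extend the process to $-2h\le t<0$ by swaps alone, which preserve the initial law. For $t\ge0$,
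\begin{equation}
dw=(\sigma\Delta w+\bar f)\,dt+d\mathcal M,\qquad
\bar f(x)=Jw(x)+\tfrac14J_2\Delta w(x)+\tfrac14\sum_eB\big(w(x),w(x+e)\big),
\label{sde}
\end{equation}
where $\mathcal M$ is a martingale and $e$ runs over the four unit vectors. For $t<0$ the same equation holds with $\bar f=0$.

We use the standard random walk bounds, valid for $t\le4T$,
\begin{equation}
P_t(x,y)\le\frac C{1+\sigma t},\qquad
\|\nabla P_tg\|\le\frac{C\|g\|}{\sqrt{1+\sigma t}},\qquad
\|\Delta P_tg\|\le\frac{C\|g\|}{1+\sigma t}.
\label{heat}
\end{equation}
Note that $1/(\sigma h)=\sqrt{h/\sigma}=h^2$.

We write $a\prec b$ if $a\le(\log\sigma)^Cb$ outside an event whose probability vanishes faster than any power of $1/\sigma$. A martingale with jumps at most $b$ and predictable bracket at most $D$ exceeds $u$ in modulus with probability at most $2\exp[-u^2/(2D+2bu)]$ \cite{Freedman75}. It is therefore $\prec\sqrt D+b$. Our bounds hold simultaneously for all sites and times. Indeed, one can take a union bound over a time grid of mesh $\sigma^{-10}$. The number of events in each grid interval is $\prec1$, and each bound below is at least of the order of the effect of one event.

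For deterministic $g$, the bracket of $\sum_xg(x)\mathcal M(x)$ grows at a rate at most $C(\sigma\|\nabla g\|_2^2+\|g\|_2^2)$. For $g=P_r(x,\cdot)$ we also have
\begin{equation}
2\sigma\|\nabla P_r(x,\cdot)\|_2^2=-\frac d{dr}\|P_r(x,\cdot)\|_2^2 .
\label{energy}
\end{equation}
Applying Duhamel's formula to (\ref{sde}) over $[u-h,u]$, with $\bar f$ bounded, we find
\begin{equation}
\|P_rw_u\|\prec\|v_{u-h}\|+h+(1+\sigma r)^{-1/2},\qquad0\le r\le h .
\label{local}
\end{equation}

The fluctuations that seed the pattern have size $\sigma^{-1/2}$, up to logarithms. The products in (\ref{sde}) must be replaced by products of densities with an error smaller than this. Let $V_s=\sup_{-2h\le u\le s-h}\|v_u\|$.

\begin{lemma}
For deterministic $g_s(x)$, any species $i,j$, and $t\le2T$,
\begin{multline}
\Big|\int_0^t\sum_xg_s(x)\big[w_{i,s}(x)w_{j,s}(x+e)-v_{i,s-h}(x)v_{j,s-h}(x)\big]ds\Big|\\
\prec\int_0^t\|g_s\|_1(h^2+hV_s)\,ds+\Big(h\int_0^t\|g_s\|_1\|g_s\|\,ds\Big)^{1/2}+h\sup_s\|g_s\| .
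\label{replace}
\end{multline}
\end{lemma}

\begin{proof}
We may assume $g_s\ge0$. Let $P^{(2)}_r$ be the symmetric semigroup that describes two distinct sites moved by the swaps. On a product $a(x)a'(y)$, its generator differs from that of two independent walks by $-\sigma1_{x\sim y}[a(x)-a(y)][a'(x)-a'(y)]$, where $x\sim y$ denotes neighbors. Duhamel's formula gives $P^{(2)}_r(a\otimes a)\le P_ra\otimes P_ra$, a case of Liggett's inequality \cite{Liggett85}. Take for $a$ the indicator of a bond and sum over bonds. This shows that the two sites are neighbors at time $r$ with probability at most $C/(1+\sigma r)$. Duhamel's formula and (\ref{heat}) now give, for bounded $a,a'$ and at distinct sites,
\begin{equation}
\big|P^{(2)}_r(a\otimes a')-P_ra\otimes P_ra'\big|
\le\int_0^r\frac{C\sigma\,du}{(1+\sigma u)(1+\sigma(r-u))}
\le\frac{C\log(2+\sigma r)}{1+\sigma r}.
\label{two}
\end{equation}

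Fix $s$, and set $\Gamma_0(x,y)=g_s(x)1_{y=x+e}$ and $\Gamma_r=P^{(2)}_r\Gamma_0$. We apply Dynkin's formula on $[s-h,s]$ to $\sum_{x\ne y}\Gamma_{s-u}(x,y)w_{i,u}(x)w_{j,u}(y)$. The drift due to swaps cancels the time derivative of $\Gamma$, and a reaction changes only one site. Therefore
\begin{equation}
\sum\Gamma_0\,(w_i\otimes w_j)_s=\sum\Gamma_h\,(w_i\otimes w_j)_{s-h}
+\int_0^h\sum\Gamma_r\,(\bar f_i\otimes w_j+w_i\otimes\bar f_j)_{s-r}\,dr+\mathcal N^{(s)},
\label{dynkin}
\end{equation}
where $\mathcal N^{(s)}$ is a martingale increment over $[s-h,s]$.

By (\ref{two}) and $\|\nabla v\|\le Ch$, the first term on the right equals $\sum_xg_s(x)(v_iv_j)_{s-h}(x)$ up to an error $\prec\|g_s\|_1(h^2+hV_s)$. By (\ref{two}), the second term is at most
\[
C\|g_s\|_1\int_0^h\Big[\|P_rw_{s-r}\|+\frac{\log\sigma}{1+\sigma r}\Big]dr ,
\]
which obeys the same bound by (\ref{local}).

It remains to control the martingale. The marginals of $\Gamma_r$ are $P_rg_s$ and a translate of it. Hence the jumps of $\mathcal N^{(s)}$ are at most $C\|g_s\|$, and reactions contribute at most $Ch\|g_s\|_1\|g_s\|$ to its bracket. A swap on a bond $b$ causes a jump of at most $\|\Gamma^b_r-\Gamma_r\|_1$, where the superscript exchanges the ends of $b$ in both arguments. Only pairs touching $b$ contribute to this norm. The Cauchy-Schwarz inequality and $(a-a')^2\le\frac12(a+a')(a-a')\log(a/a')$ give
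\[
\|\Gamma^b_r-\Gamma_r\|_1^2\le C\|g_s\|\sum(\Gamma^b_r-\Gamma_r)\log(\Gamma^b_r/\Gamma_r).
\]
On the other hand,
\[
\sigma\sum_b\sum(\Gamma^b_r-\Gamma_r)\log(\Gamma^b_r/\Gamma_r)=-2\frac d{dr}\sum\Gamma_r\log\Gamma_r .
\]
The entropy of the probability distribution $\Gamma_r/\|g_s\|_1$ lies between $0$ and $4\log L$. The whole bracket of $\mathcal N^{(s)}$ is thus at most $C\|g_s\|_1\|g_s\|\log L$.

Finally, $\int_0^t\mathcal N^{(s)}ds$ is the terminal value of a martingale to which an event at time $u$ contributes only through $s\in[u,u+h]$. Its jumps are at most $Ch\sup_s\|g_s\|$. By the Cauchy-Schwarz inequality, its bracket is at most $h$ times the integral of the brackets of $\mathcal N^{(s)}$. This gives the last two terms of (\ref{replace}).
\end{proof}

We now solve the linear part of (\ref{sde}) and apply Lemma 2 to the entries of $e^{J(t-s)}P_{t-s+h}(x,\cdot)$. For these, $\|g_s\|_1\le Ce^{\lambda(t-s)}$ and $\|g_s\|\le Ce^{\lambda(t-s)}/[\sigma(t-s+h)]$. The term $J_2\Delta w$ contributes $O(h^2e^{\lambda t})$ by (\ref{heat}). We obtain
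\begin{align}
v_t&=G_t+\int_0^te^{J(t-s)}P_{t-s+h}\,Q(v_{s-h})\,ds+E_t,\label{mild}\\
G_t&=e^{Jt}P_{t+h}w_0+\int_0^te^{J(t-s)}P_{t-s+h}\,d\mathcal M_s,\\
\|E_t\|&\prec h^2e^{\lambda t}+h\int_0^te^{\lambda(t-s)}V_s\,ds .\label{E}
\end{align}
The independence of the initial sites, together with (\ref{heat}) and (\ref{energy}), gives
\begin{equation}
\|G_t\|\prec h+\sigma^{-1/2}e^{\lambda t},\qquad\text{and}\qquad\|v_t\|\prec h\quad\text{for }t\le0 .
\label{G}
\end{equation}
Since $h^2=\sigma^{-2/3}$, the error is small compared with the seed.

\subsection{Fourier analysis of the escape from the mixed state}

We now prove Theorem 2. Put $a_t=e^{\lambda(t-T)}=e^{\lambda t}/\sqrt{\sigma T}$, and define $T_1\simeq4T/5$ by $a_{T_1}=\sigma^{-1/10}$. We consider $t\le T+t_+$ with $t_+$ fixed.

\emph{Linear stage.} Let $\Lambda$ be a sufficiently large fixed power of $\log\sigma$. We work on the event where (\ref{E}) holds with prefactor $\Lambda$, $\|G_t\|\le\Lambda(h+a_t)$, and $\|v_t\|\le\Lambda h$ for $t\le0$. Suppose that $t\le T_1$ and that $\|v_s\|\le2\Lambda(h+a_s)$ for $s\le t-h$. Then (\ref{mild}) gives
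\begin{equation}
\|v_t-G_t\|\le C\Lambda^2T(\sigma^{-1/6}+a_t)\,a_t\le\sigma^{-1/20}a_t .
\label{stage1}
\end{equation}
By induction in steps of length $h$, both bounds hold up to $T_1$.

\emph{The Gaussian field.} For $t\ge T_1-h$ define
\begin{equation}
Y_t=e^{\lambda T}\,\Pi\Big[P_{t+h}w_0+\int_0^{T/2}e^{-\lambda s}P_{t-s+h}\,d\mathcal M_s\Big].
\end{equation}
The estimates that gave (\ref{G}) also give $\|G_t-a_tY_t\|\prec h+\sigma^{-1/2}(e^{\lambda't}+e^{\lambda(t-T/2)})$. Hence $\|G_t-a_tY_t\|=o(1)\,a_t$, uniformly for $t\ge T_1-h$.

Let $\hat w(q)=L^{-1}\sum_xe^{-2\pi\ii q\cdot x/L}w(x)$ for $-L/2<q_1,q_2\le L/2$, and let $-d_q$ be the corresponding eigenvalue of $\sigma\Delta$. Then $Td_q$ lies between two positive multiples of $|q|^2$ and tends to $(2\pi|q|/R)^2$. We have
\begin{align}
Y_t(x)&=\frac{e^{\lambda T}}L\sum_qe^{2\pi\ii q\cdot x/L}e^{-d_q(t+h-T/2)}\,\xi_q,\label{fourier}\\
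\xi_q&=\Pi\Big[e^{-d_qT/2}\hat w_0(q)+\int_0^{T/2}e^{-\lambda s-d_q(T/2-s)}\,d\hat{\mathcal M}_s(q)\Big],
\end{align}
and $e^{\lambda T}/L\to1/R$. The bracket of $\hat{\mathcal M}(q)$ grows at a rate at most $C(1+d_q)$, so $\mathbb E|\xi_q|^2\le C$. Since $t-T/2\ge T/4$, the series has Gaussian decay in $q$. Outside an event of arbitrarily small probability, and with $C$ depending on that probability, we therefore have
\begin{equation}
\|Y_t\|\le C,\qquad|Y_t(x)-Y_{t'}(x')|\le C\Big(\frac{|t-t'|}T+\frac{|x-x'|}L\Big).
\label{smooth}
\end{equation}

To identify the limit, consider finitely many modes. By the central limit theorem, the $\hat w_0(q)$ tend to the Fourier coefficients of a white noise with covariance $\operatorname{diag}(\rho^*)-\rho^*\rho^{*\mathsf T}$. On bounded time intervals, swaps contribute $O(1/T)$ to the brackets of the $\hat{\mathcal M}(q)$. Reactions contribute the total rate at which $\eta_i(x)$ changes, summed against $L^{-2}e^{-2\pi\ii(q-q')\cdot x/L}$. This rate equals $2c\varrho^2/N$ plus terms linear in $w$ and products of $w$ at neighboring sites. The contribution of the linear terms vanishes because $\|v\|\to0$, and that of the products vanishes by Lemma 2. A reaction changes the occupation number of only one species, so it creates no cross terms between species.

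Martingales with uniformly vanishing jumps, whose brackets converge in probability to a linear function of time, converge to Brownian motion \cite{Ethier86}. Here the jumps are $O(1/L)$. Applying this theorem conditionally on $w_0$ shows that the limit is independent of the initial noise. Times $s>S$ contribute $O(e^{-2\lambda S})$ to the variance of $\xi_q$. Since $\Pi\bm1=0$, the two sources of noise add up to
\[
\Big(\frac\varrho N+\frac1{2\lambda}\frac{2c\varrho^2}N\Big)\Pi\Pi^{\mathsf T}=\Sigma .
\]
With (\ref{fourier}) this proves that $Y_T\to\Psi$ in law, in the uniform norm.

\emph{Nonlinear stage.} Set $U_t=W(a_tY_t)$. By (\ref{W}), for $t\ge T_1$,
\begin{multline}
U_t-a_tY_t-\int_{T_1}^te^{J(t-s)}P_{t-s+h}Q(U_{s-h})\,ds\\
=\int_0^\infty e^{Jr}\Big[Q\big(W(a_{t-r}Y_t)\big)-1_{r<t-T_1}P_{r+h}Q\big(W(a_{t-r-h}Y_{t-r-h})\big)\Big]dr .
\end{multline}
The range $r>t-T_1$ contributes $O(a_ta_{T_1})$. On bounded sets, the Lipschitz constant of $Q\circ W$ near $y$ is $O(|y|)$. Also, $P_{r+h}$ has mean range $O(\sqrt{\sigma(r+h)})$. For $r<t-T_1$, (\ref{smooth}) therefore bounds the integrand by
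\[
Ca_t^2e^{-\lambda r}\Big[h+\frac{r+h}T+\sqrt{\frac{r+h}T}\,\Big].
\]
The whole right-hand side is thus $o(1)\,a_t$.

Let $D_t=\sup_{T_1-h\le s\le t}\|v_s-U_s\|/a_s$. By (\ref{stage1}), $D_{T_1}=o(1)$. As long as $D\le1$ at earlier times, both $E_t$ and the part $s<T_1$ of the integral in (\ref{mild}) are $o(1)\,a_t$. Subtracting the equations for $v$ and $U$ gives
\[
D_t\le o(1)+C\int_{T_1}^ta_sD_s\,ds .
\]
Since $\int_{T_1}^{T+t_+}a_s\,ds\le e^{\lambda t_+}/\lambda$, Gronwall's inequality yields $D_{T+t_+}=o(1)$. Together with (\ref{smooth}) and $Y_T\to\Psi$, this proves Theorem 2. \qed

\subsection{The limiting pattern}

We next compute $W$ for the matrix (\ref{K}). Let $\rho_{\rm tot}=\sum_i\rho_i$ and $p_i=\rho_i/\rho_{\rm tot}$, and introduce the time $d\tau=\rho_{\rm tot}\,dt$. The rate equations become
\begin{equation}
\frac{dp_i}{d\tau}=p_i(u_i-p\cdot u),\qquad u_i=c-(Kp)_i,\qquad
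\frac{d\rho_{\rm tot}}{d\tau}=\kappa-(\kappa+p\cdot Kp)\,\rho_{\rm tot}.
\label{rep}
\end{equation}
The payoff $u_i$ is a sum of terms that each depend on one digit or one tag of $i$. As is well known for additive games \cite{Cressman00}, product distributions are then invariant, and each factor obeys its own replicator equation. The mean tags $\mu_n=\sum_is_n(i)p_i$ satisfy $d\mu_n/d\tau=\mu_n(1-\mu_n^2)$, so that
\begin{equation}
\mu_n=\frac{y_ne^\tau}{\sqrt{1+y_n^2e^{2\tau}}} .
\end{equation}
The order parameter of level $m$ obeys (\ref{psi}) with $F=\nu_m\psi_m+\gamma_m\sum_n\mu_n$. Since $\beta_m<1$, this equation has a unique solution that is $O(e^\tau)$ as $\tau\to-\infty$.

The bounded solution of the last equation in (\ref{rep}) satisfies $|\rho_{\rm tot}-\varrho|\le C\min(1,e^\tau)/\kappa$ for bounded $y_n$, with $C$ independent of $\kappa$. We normalize time by $\tau-\varrho t\to0$ as $t\to-\infty$. The resulting solution is $\rho^*+W(e^{\lambda t}y)$, where $y$ is fixed by $s_n\cdot y=\varrho y_n$. As $\kappa\to\infty$ we have $\rho_{\rm tot}\to1$ and $\tau-t\to0$, uniformly for bounded $y_n$ and $t$. By (\ref{cov}), the amplitudes supplied by Theorem 2 are
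\begin{equation}
y_n=\sqrt{(1+c)/\varrho}\;\Psi_n(X),
\label{amp}
\end{equation}
where $\Psi_1,\Psi_2,\Psi_3$ are independent scalar Gaussian fields with covariance $\mathcal C$. Their law does not depend on any of the rates.

For $0<\re\nu<1$, the substitution $u=|y_n|e^\tau$ gives
\begin{equation}
\int_{-\infty}^\infty e^{-\nu\tau}\mu_n\,d\tau=I(\nu)\sgn(y_n)|y_n|^\nu,\qquad
I(\nu)=\int_0^\infty\frac{u^{-\nu}du}{\sqrt{1+u^2}}=\frac{\Gamma(\frac{1-\nu}2)\Gamma(\frac\nu2)}{2\sqrt\pi}\ne0 .
\label{mellin}
\end{equation}
Given numbers $A_m>0$ and a large $\tau_0$, we choose the couplings
\begin{equation}
\gamma_m=A_me^{-\nu_m\tau_0}/I(\nu_m).
\end{equation}

\begin{lemma}
As $\tau_0\to\infty$, uniformly for bounded $y_n$ and $t$,
\[
\psi_m(\tau_0+t)\to\Phi_{\nu_m}\Big(A_me^{\nu_mt}\sum_n\sgn(y_n)|y_n|^{\nu_m}\Big).
\]
\end{lemma}

\begin{proof}
Drop the index $m$ and put $z=e^{-\nu(\tau-\tau_0)}\psi$. Then $z(-\infty)=0$, and (\ref{psi}) gives
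\[
\frac{dz}{d\tau}=\frac A{I(\nu)}e^{-\nu\tau}\sum_n\mu_n
+O\Big(e^{\beta(\tau-\tau_0)}|z|^2+e^{-\beta\tau_0}\min(1,e^\tau)|z|\Big).
\]
The first term is absolutely integrable. Up to $\tau=\tau_0-S$, the coefficients in the remainder have integral $O(e^{-\beta S}+\tau_0e^{-\beta\tau_0})$. For large $S$ and $\tau_0$, a continuity argument therefore keeps $z$ bounded, and (\ref{mellin}) gives
\[
z(\tau_0-S)=A\sum_n\sgn(y_n)|y_n|^\nu+O(e^{-\beta S})+o(1).
\]
On the remaining interval, of length $S+t$, the forcing vanishes as $\tau_0\to\infty$. Hence $\psi(\tau_0+t)=\phi_{S+t}(e^{-\nu S}z(\tau_0-S))+o(1)$. Now let $S\to\infty$ and use (\ref{Phi}).
\end{proof}

We set $t_0=\tau_0-\frac12\log(1+c)$, which absorbs the prefactor in (\ref{amp}) as $\kappa\to\infty$. Choose first $\tau_0$, then $\kappa$, and then $\sigma$ large. By Theorem 2 and Lemma 3, the order parameters of the lattice game at time $T+t_0+t$ are then jointly as close in law as we wish, uniformly in $X$ and $0\le t\le1$, to
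\begin{equation}
\psi_m(X,t)=\Phi_{\nu_m}\big(A_me^{\nu_mt}Z_m(X)\big),\qquad
Z_m=\sum_{n=1}^3\sgn(\Psi_n)\,|\Psi_n|^{\beta_m}e^{\ii\omega_m\log|\Psi_n|},
\label{pattern}
\end{equation}
while the total density is as close to one as we wish.

\subsection{Spiral cores and dynamical lengths}

We can now prove Theorem 1. We first verify (i) and (ii) for the pattern (\ref{pattern}), one level after the other. Suppose that $\ell_{m-1}$ and $\omega_{m-1}$ are known. We choose $\beta_m$, $A_m$, $\omega_m$, and $\ell_m$ in this order, and we drop the index $m$. Each requirement at a fixed point below holds almost surely once the parameter being chosen is small or large enough. A deterministic choice therefore meets it with probability as close to one as we wish.

\emph{Three waves.} Fix finitely many base points such that every disc of radius $\ell_{m-1}/2$ contains $M$ of them. At a base point $X_0$, the values and gradients of the three fields have a joint density. Almost surely, then, $\Psi_n(X_0)\ne0$, and the vectors $\bm q_n=\nabla\log|\Psi_n|(X_0)$ have linearly independent differences $\bm q_1-\bm q_3$ and $\bm q_2-\bm q_3$.

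For small $\beta$ the three numbers $|\Psi_n(X_0)|^\beta$ are close to one and are the sides of a nondegenerate triangle. So there are complex numbers $c_n$ with these moduli such that $c_1+c_2+c_3=0$ and $c_1/c_2\notin\mathbb R$. For bounded $\bm r$, Taylor's formula gives
\begin{equation}
Z(X_0+\bm r/\omega)=\sum_ne^{\ii\vartheta_n}c_ne^{\ii\bm q_n\cdot\bm r}+O(1/\omega),
\end{equation}
with constant phases $\vartheta_n$ that depend on $\omega$. By the linear independence above, we can make the three phases equal by shifting the origin of $\bm r$ by an amount that is bounded uniformly in $\omega$. Up to a constant phase, the sum then becomes
\begin{equation}
\sum_nc_ne^{\ii\bm q_n\cdot\bm r}=\mathcal L\bm r+O(|\bm r|^2),\qquad
\mathcal L\bm r=\ii c_1(\bm q_1-\bm q_3)\cdot\bm r+\ii c_2(\bm q_2-\bm q_3)\cdot\bm r ,
\label{waves}
\end{equation}
where $\mathcal L:\mathbb R^2\to\mathbb C$ is invertible.

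The sum (\ref{waves}) has two zeros in each period cell of its modulus, one for each orientation of the triangle. In the coordinate $X$ their density is
\begin{equation}
\frac{\omega^2}{2\pi^2}\,\big|\det(\bm q_1-\bm q_3,\bm q_2-\bm q_3)\big| .
\end{equation}
This is how the frequency of a level sets the distance between its cores.

\emph{The annulus.} By Lemma 1 there is a $z_*$, depending only on $\epsilon$, such that $|z|\ge z_*$ implies
\[
\chi\le-(C_0+1)\,\omega/\beta,\qquad e^{-H/2}\le\epsilon/4 .
\]
We also take $z_*$ so large that, for large $\omega$, such a trajectory spends at most a time $\epsilon/4$ of a unit interval in the set $\max_jp_j\le1-\epsilon/2$.

Choose $b_2$ so that the remainder in (\ref{waves}) is at most $|\mathcal L\bm r|/4$ for $|\bm r|\le b_2$. Choose $A$ so that $A|\mathcal L\bm r|/2\ge z_*$ for $|\bm r|\ge b_2/2$. Choose $0<b_1<b_2/4$ so that $5A|\mathcal L\bm r|\le1$ for $|\bm r|=b_1$. The radii may be random, but they do not depend on $\omega$. For large $\omega$ we have, up to the constant phase, $|Z-\mathcal L\bm r|\le|\mathcal L\bm r|/2$ on the annulus $b_1\le|\bm r|\le b_2$. The corresponding discs lie within $O(1/\omega)$ of their base points. They are thus disjoint, and every disc of radius $\ell_{m-1}$ contains $M$ of them.

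\emph{Winding.} For an invertible linear map, $\arg\mathcal L\bm r\mp\theta$ varies by less than $\pi$, the sign being set by the orientation. The correction to $\mathcal L\bm r$ changes the argument by at most $\pi/6$. Hence $\arg Z\mp\theta$ is single valued and varies by less than $2\pi$ on the annulus. With $z=Ae^{\nu t}Z$ we have
\[
\arg\psi=\arg Z+\omega t+\chi(z),
\]
which gives (S1). We have $|z|\le1$ on the inner circle and $|z|\ge z_*$ on the outer one. By Lemma 1(c), $\Theta$ drops by at least $\omega/\beta-2\pi$ between them. This gives (S2) for large $\omega$.

\emph{Rotation.} On the annulus, $|z|$ is bounded independently of $\omega$, and so is $H$ by Lemma 1(a). By Lemma 1(b), the number of cycles in the window is at least a fixed positive multiple of $\omega$ and at most $3\omega/(2\pi)$. This gives (S3) for large $\omega$.

\emph{Segregation.} At any fixed $X$, the Riemann-Lebesgue lemma shows that as $\omega\to\infty$ the three phases in (\ref{pattern}) become uniform and independent, both of each other and of the moduli. The limiting law of $Z(X)$ has no atom at zero, and it is the same for all $X$. For large $A$ and then large $\omega$, the expected area of the set $A|Z|<z_*$ is therefore as small as we wish. By Markov's inequality, this set covers less than a fraction $\epsilon/4$ of the torus with probability close to one. The choice of $z_*$ now gives (ii), with $\epsilon/2$ in place of $\epsilon$.

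\emph{Arms.} We now fix $\omega$. At each time the phase takes each of the values $2\pi j/3$ somewhere on the circle $|\bm r|=b_2/2$. At such a point $p_j\ge1-\epsilon/4$ by Lemma 1(d). By uniform continuity, (S4) holds with $\epsilon/2$ in place of $\epsilon$ once $\ell_m$ is small enough. This completes level $m$.

After $k$ steps, the pattern (\ref{pattern}) satisfies (i) and (ii) with probability above $1-\epsilon/4$. Only finitely many annuli are involved, and all conditions hold with a margin. There is thus a deterministic $\epsilon'>0$ such that, with probability above $1-\epsilon/2$, they survive every uniform perturbation of size $\epsilon'$ of the order parameters and of the total density. Choosing $\tau_0$, $\kappa$, and $\sigma$ as in Section III C transfers them to the lattice game. This proves Theorem 1. \qed

\section{Other interaction schemes for dynamically generated hierarchies}

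The matrix (\ref{K}) has diagonal entries, so that individuals can kill members of their own species. The games of \cite{Brown19} do not use this process, and we can dispense with it. Replace each species by $n$ copies. Copies of different species interact as before. Two different copies of species $i$ prey on each other with rate $nK_{i,i}/(n-1)$, and no copy preys on itself.

The new matrix has the same row mean $c$. When all copies of each species are equally abundant, the total densities obey the original rate equations. The additional eigenvalues of (\ref{jac}) belong to vectors that sum to zero over the copies of one species, and they equal $\varrho K_{i,i}/[N(n-1)]$. For large $n$ they are smaller than $\lambda=\varrho$. Theorem 2 then applies, with the same limiting trajectories and the same amplitudes (\ref{amp}). Hence Theorem 1 also holds for games with purely interspecific predation.

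The matrices $K_{S_k}$ of \cite{Brown19} are not covered by our proof, but one can determine exactly when their top level grows out of the mixed state. Their rates were only required to satisfy $\alpha>\delta_{k-1}>\dots>\delta_0\ge0$. In the notation of that paper, let $\bar K_m$ be the common row mean of $K_{S_m}$. Let $\bar C_m(r)$ be that of the connecting blocks $C_{l,m}(r,\dots)$ and $C_{r,m}(r,\dots)$. The block recursions give $\bar K_0=0$, $\bar C_0(r)=r$, and
\begin{equation}
3\bar K_{m+1}=\bar K_m+\bar C_m(\alpha)+\bar C_m(\delta_m),\qquad
3\bar C_{m+1}(r)=2\bar C_m(r)+\bar C_m(\delta_m).
\end{equation}
By induction,
\[
\bar C_m(\alpha)-\bar K_m=3^{-m}\alpha,\qquad
\bar C_m(\alpha)-\bar C_m(\delta_m)=(2/3)^m(\alpha-\delta_m).
\]
Perturbations that are constant on each of the three largest teams of $K_{S_{m+1}}$, and have zero sum, form an invariant plane of (\ref{jac}). Their growth rate is
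\begin{equation}
\frac\varrho6\big[\bar C_m(\alpha)+\bar C_m(\delta_m)-2\bar K_m\big]
=\frac\varrho{3^{m+1}}\big[\alpha-2^{m-1}(\alpha-\delta_m)\big].
\end{equation}
It is positive precisely when $\delta_m>(1-2^{1-m})\alpha$. For three or more levels this does not follow from the ordering of the rates. The values $\alpha=0.9$ and $\delta_2=0.72$ used in \cite{Brown19} do satisfy it. The condition concerns linear growth in the rate equations and does not by itself decide whether spirals form.

\section{Conclusion}

Nested spirals had been measured for two levels and seen in snapshots for three. We have proved that nearest-neighbor predation, reproduction, and mobility can generate any number of levels from independently occupied sites. All species share one mobility and one reproduction rate, so the hierarchy of lengths is produced by the predation matrix alone. The nesting is also typical, since with probability close to one every disc of the appropriate size contains many spirals of the next level.

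The result has definite limits. The games use auxiliary tags and widely separated rates. The small parameter in Theorem 2 is an inverse power of $\log\sigma$, so the proof gives no guidance at mobilities that can be simulated. The spirals are phase waves controlled for a finite, though arbitrarily large, number of rotations, before diffusion selects their wavelength. Whether the hierarchy survives into a long-lived steady state, and whether the matrices $K_{S_k}$ produce $k$ levels for every $k$, remain open questions.

\end{document}
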